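\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\mdim}{\mathrm{mdim}}

\begin{document}

\title[On entropy of $\Phi$-irregular sets: a short proof]{On entropy of $\Phi$-irregular sets in maps with the shadowing property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{introduction}

The shadowing property, which goes back to the work of Anosov and Bowen on hyperbolic systems, turns approximate orbits into true ones. One of its uses is to produce orbits for which the conclusion of the ergodic theorem fails. Let $T$ be a continuous map of a compact metric space $X$, let $\Phi\in\mathcal{C}(X,\R)$, and write $S_n\Phi(x)=\sum_{i=0}^{n-1}\Phi(T^ix)$. The \textit{$\Phi$-irregular set} is
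$$
I_\Phi(T)=\Big\{x\in X:\ \lim_{n\to\infty}\tfrac1n S_n\Phi(x)\text{ does not exist}\Big\}.
$$
This set is null for every invariant measure, yet it often has large topological entropy. The phenomenon was found by Pesin and Pitskel \cite{PP} for the full shift. It was extended by Barreira and Schmeling \cite{BS} to subshifts of finite type and conformal repellers, and by Thompson \cite{Thom} to maps with almost specification. For maps with shadowing, Dong, Oprocha and Tian \cite{DOT} showed that the union of all the sets $I_\Phi(T)$ is empty or has full entropy.

The corresponding result for a single function is due to Fory\'s-Krawiec, Kupka, Oprocha and Tian \cite[Theorem 3.1]{FKOT}: if $T$ has the shadowing property and two ergodic measures on a chain recurrent class $Y$ give different integrals to $\Phi$, then
$$
\htop(T,I_\Phi(T))\geq\htop(T,Y).
$$
Their proof extracts large separated sets from $Y$ by means of the variational principle and Katok's entropy formula. It assembles these into two families of blocks with controlled Birkhoff sums, and then estimates the entropy of the resulting set by counting words. Fory\'s-Krawiec and Oprocha \cite{FO} later sharpened the theorem, keeping this construction and replacing the count by an entropy distribution principle. The horseshoe constructions used for related problems in \cite{DOT,HLT} also start from large separated sets.

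The purpose of this note is to give a proof in which no entropy has to be extracted from $Y$ and then rebuilt. Instead we map the whole of $Y$ into $I_\Phi(T)$. We follow the trajectory of an arbitrary point $x\in Y$, pause at prescribed times to run around one of two fixed periodic pseudo-orbits, and resume exactly where we stopped. The pauses take up a small fixed proportion of the time. They force any tracing point to be irregular, whatever the Birkhoff sums of $x$ may be. Since no part of the trajectory of $x$ is lost, each cover of $I_\Phi(T)$ by Bowen balls pulls back to an almost equally efficient cover of $Y$. Apart from compactness and the definitions, the argument uses only Birkhoff's ergodic theorem, and infinite entropy needs no separate treatment.

Several ingredients have precedents. The idea of mapping a large set into the irregular set is that of \cite{PP}, developed by Burgos \cite{Bur} for mixing subshifts of finite type. There, generic points of suitable measures are altered by rewriting symbols. Alternating free and prescribed blocks of geometrically growing length is a familiar device in the study of non-normal numbers, see \cite{APT}. Our pull-back of covers imitates the usual estimate of Hausdorff dimension under a H\"older map, and closing up a generic orbit is in the spirit of Sigmund \cite{Sig}. What makes these ideas work on a chain recurrent class, with no mixing or expansivity, is the use of periodic pseudo-orbits which are \textit{$\delta$-dense in $Y$}. Such a pseudo-orbit can be entered from any point of $Y$ and left at that same point, after a time which does not depend on the point.

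Section 2 fixes the notation. In Section 3 we prove the theorem (Theorem~\ref{main}), and then deduce the entropy formula of \cite{FKOT} (Corollary~\ref{formula}) and the sharper theorem of \cite{FO} (Corollary~\ref{local}).

\section{preliminaries}

\subsection{Basic notions and definitions}

Throughout, $(X,d)$ is a compact metric space and $T\colon X\to X$ is continuous. The \textit{Bowen ball} $B_n(x,\eps)$ consists of all $y\in X$ with $d(T^ix,T^iy)<\eps$ for $0\leq i<n$.

A sequence $z_0,z_1,\dots$ in $X$ is a \textit{$\delta$-pseudo-orbit} if $d(Tz_i,z_{i+1})<\delta$ for all $i$. A finite sequence of at least two terms with this property is a \textit{$\delta$-chain} from its first term to its last. A point $u$ \textit{$\eps$-traces} the sequence if $d(T^iu,z_i)<\eps$ for all $i$.

\begin{defn}
The map $T$ has the \emph{shadowing property} if to each $\eps>0$ there corresponds $\delta>0$ such that every $\delta$-pseudo-orbit is $\eps$-traced by some point of $X$.
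\end{defn}

Write $x\sim y$ if for every $\delta>0$ there are $\delta$-chains from $x$ to $y$ and from $y$ to $x$. This is an equivalence relation on the closed set $CR(T)=\{x:x\sim x\}$, and its classes are the \textit{chain recurrent classes}. (The chains in \cite{FKOT} may skip several iterates at a time; writing out the skipped iterates gives chains in our sense.) Each class $Y$ is compact and satisfies $T(Y)\subseteq Y$.

For the corollaries we also need the standard fact that every $\omega$-limit set $\omega_T(x)$ lies in a single class, see \cite{HSZ}. We put $Y^\omega=\{x\in X:\omega_T(x)\subseteq Y\}$, so that $Y\subseteq Y^\omega$.

\subsection{Measures}

Let $\mathcal{M}_T(Y)$ be the set of $T$-invariant Borel probability measures carried by $Y$. Birkhoff's ergodic theorem says that for $\mu\in\mathcal{M}_T(Y)$ and $\Phi\in\mathcal{C}(X,\R)$ the limit $\Phi^*(y)=\lim_n\frac1nS_n\Phi(y)$ exists for $\mu$-almost every $y$, and that $\int\Phi^*d\mu=\int\Phi\,d\mu$.

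\subsection{Topological entropy}

For a nonempty set $E\subseteq X$ and $t\geq0$ let
$$
C(E;t,n,\eps)=\inf\sum_i e^{-tv_i},
$$
where the infimum runs over finite or countable covers of $E$ by balls $B_{v_i}(u_i,\eps)$ with all $v_i\geq n$. This quantity is nondecreasing in $n$. Put
$$
h(E,\eps)=\inf\Big\{t\geq0:\ \lim_{n\to\infty}C(E;t,n,\eps)=0\Big\}.
$$
Clearly $h(E,\eps)$ does not decrease when $E$ is enlarged or $\eps$ is reduced.

\begin{defn}
The \emph{Bowen topological entropy} of $E$ is
$$
\htop(T,E)=\lim_{\eps\to0}h(E,\eps).
$$
\end{defn}

This is the notion used in \cite{FKOT}, on both sides of the inequality. For compact invariant $E$ it equals the classical entropy of $T|_E$, see \cite{Bow}. As in \cite{FO}, the upper and lower limits of $h(E,\eps)/|\log\eps|$ as $\eps\to0$ are called the \textit{upper} and \textit{lower metric mean dimension} of $E$, and are denoted by $\overline{\mdim}(E)$ and $\underline{\mdim}(E)$.

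\section{Main results}

\subsection{$\Phi$-irregular points and shadowing}

The following statement contains \cite[Theorem 3.1]{FKOT}. The measures in it need not be ergodic.

\begin{thm}\label{main}
Suppose that $T$ has the shadowing property, $Y$ is a chain recurrent class, and $\Phi\in\mathcal{C}(X,\R)$ satisfies $\int\Phi\,d\mu_1\neq\int\Phi\,d\mu_2$ for some $\mu_1,\mu_2\in\mathcal{M}_T(Y)$. Then $I_\Phi(T)$ is nonempty and
$$
h(I_\Phi(T),\eps)\geq h(Y,4\eps)\quad\text{for all sufficiently small }\eps>0.
$$
In particular $\htop(T,I_\Phi(T))\geq\htop(T,Y)$.
\end{thm}

\begin{proof}
By the ergodic theorem, $\Phi^*$ takes at least two values on $Y$. Choose $y_1,y_2\in Y$ and numbers $\alpha,\beta$ with
$$
\Phi^*(y_1)<\alpha<\beta<\Phi^*(y_2),
$$
and put $\eta=(\beta-\alpha)/3$. Let $\eps>0$ be so small that $d(x,x')<\eps$ implies $|\Phi(x)-\Phi(x')|<\eta$. Take $\delta>0$ such that every $2\delta$-pseudo-orbit is $\eps$-traced.

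\medskip
\noindent\textbf{Two dense cycles.}
Call a finite sequence a \textit{dense cycle} if its periodic repetition is a $\delta$-pseudo-orbit and every point of $Y$ is at distance less than $\delta$ from one of its terms. Its \textit{mean} is the average of $\Phi$ over its terms. Rotating a dense cycle, or repeating it several times, gives a dense cycle with the same mean.

Let $y\in\{y_1,y_2\}$. Take a finite $\delta$-dense subset of $Y$ and use $\delta$-chains to go from $y$ through all its points and back to $y$. This gives a dense cycle $(w_0,\dots,w_{r-1})$ with $w_0=y$. For each $n\geq1$ there is $i$ with $d(T^ny,w_i)<\delta$, and then
$$
(w_0,\dots,w_{r-1},\ y,Ty,\dots,T^{n-1}y,\ w_i,\dots,w_{r-1})
$$
is also a dense cycle. It has at most $2r$ terms besides $y,\dots,T^{n-1}y$, so its mean tends to $\Phi^*(y)$ as $n\to\infty$. Hence there are dense cycles $P$ of mean less than $\alpha$ and $Q$ of mean greater than $\beta$. By repeating them we may assume that they have the same length $L$.

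\medskip
\noindent\textbf{The construction.}
Fix an integer $m\geq1$. Given $x\in Y$, cut the trajectory $x,Tx,T^2x,\dots$ into consecutive blocks $O_0,O_1,\dots$, where $O_k$ has length $m2^kL$. Let $C_k$ consist of $2^k$ full turns around $P$ if $k$ is even, and around $Q$ if $k$ is odd, starting from a term at distance less than $\delta$ from the first point of $O_{k+1}$. Put
$$
z(x)=O_0\,C_0\,O_1\,C_1\,O_2\,C_2\cdots.
$$
Let $p$ be the first term of $C_k$ and $q$ the first term of $O_{k+1}$. The last term of $O_k$ is mapped by $T$ to $q$, the last term of $C_k$ is mapped to within $\delta$ of $p$, and $d(p,q)<\delta$. So $z(x)$ is a $2\delta$-pseudo-orbit. Let $f(x)$ be any point which $\eps$-traces it.

The positions of the blocks in $z(x)$ do not depend on $x$. Counting from $0$, the block $C_k$ occupies the positions $a_k\leq i<b_k$, where
\begin{equation}\label{window}
b_k-a_k=2^kL,\qquad b_k=(m+1)(2^{k+1}-1)L<2(m+1)(b_k-a_k).
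\end{equation}

\medskip
\noindent\textbf{The point $u=f(x)$ is irregular.}
Consider the averages
$$
A_k=\frac{S_{b_k}\Phi(u)-S_{a_k}\Phi(u)}{b_k-a_k}.
$$
Each $A_k$ is within $\eta$ of the mean of $C_k$. Thus $A_k<\alpha+\eta$ for even $k$ and $A_k>\beta-\eta$ for odd $k$. As $\alpha+\eta<\beta-\eta$, the sequence $A_k$ diverges. On the other hand, if we had $S_n\Phi(u)=cn+o(n)$ for some $c\in\R$, then \eqref{window} would give $A_k=c+o(b_k)/(b_k-a_k)\to c$. Therefore $f(Y)\subseteq I_\Phi(T)$.

\medskip
\noindent\textbf{The entropy of $f(Y)$.}
Put $\theta=m/(m+1)$. Each segment $O_kC_k$ begins with $O_k$, which makes up the fraction $\theta$ of its length. So for every $v$, at least $\theta v$ of the first $v$ positions of $z(x)$ belong to the blocks $O_k$. In other words, for $0\leq j<\lceil\theta v\rceil$ the term $T^jx$ stands in $z(x)$ at a position $s_j<v$, and $s_j$ does not depend on $x$. If $f(x)$ and $f(x')$ lie in one ball $B_v(u,\eps)$, then for these $j$ we get
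$$
d(T^jx,T^jx')<\eps+d\big(T^{s_j}f(x),T^{s_j}f(x')\big)+\eps<4\eps.
$$
Hence $f^{-1}(B_v(u,\eps))$ is empty or contained in a single ball $B_{\lceil\theta v\rceil}(x,4\eps)$.

In this way any cover of $f(Y)$ by balls $B_{v_i}(u_i,\eps)$ yields a cover of $Y$ by balls $B_{\lceil\theta v_i\rceil}(x_i,4\eps)$. Since $e^{-(t/\theta)\lceil\theta v\rceil}\leq e^{-tv}$ for $t\geq0$, we obtain
$$
C\big(Y;t/\theta,\lceil\theta n\rceil,4\eps\big)\leq C\big(f(Y);t,n,\eps\big).
$$
If the right side tends to $0$ as $n\to\infty$, then so does the left side, and $h(Y,4\eps)\leq t/\theta$. Consequently
\begin{equation}\label{key}
h(I_\Phi(T),\eps)\geq h(f(Y),\eps)\geq\frac{m}{m+1}\,h(Y,4\eps).
\end{equation}
The number $\eps$ was fixed before $m$. Let $m\to\infty$, and then $\eps\to0$.
\end{proof}

The theorem gives the formula of \cite{FKOT} for the entropy of $I_\Phi(T)$. We include the deduction, which is essentially the one given there. Let $V_T(x)$ be the set of weak$^*$ accumulation points of $\frac1n\sum_{i<n}\delta_{T^ix}$. It is nonempty, and its elements are invariant measures carried by $\omega_T(x)$. The upper bound in the formula rests on two classical facts:
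\begin{enumerate}
\item[(i)] the set of all $x$ for which some $\mu\in V_T(x)$ has metric entropy $h_\mu(T)\leq t$ has Bowen entropy at most $t$ \cite[Theorem 2]{Bow};
\item[(ii)] $h_\mu(T)\leq\htop(T,Y)$ for compact invariant $Y$ and $\mu\in\mathcal{M}_T(Y)$, which is half of the variational principle \cite{Wal}.
\end{enumerate}

\begin{cor}\label{formula}
If $T$ has the shadowing property, $\Phi\in\mathcal{C}(X,\R)$ and $I_\Phi(T)\neq\emptyset$, then
$$
\htop(T,I_\Phi(T))=\sup_Y\htop(T,Y),
$$
where $Y$ ranges over the chain recurrent classes with $Y^\omega\cap I_\Phi(T)\neq\emptyset$. These include all the classes which meet $I_\Phi(T)$.
\end{cor}

\begin{proof}
If $x\in Y^\omega\cap I_\Phi(T)$, then $V_T(x)\subseteq\mathcal{M}_T(Y)$ contains two measures giving different integrals to $\Phi$, so Theorem~\ref{main} applies to $Y$. This proves ``$\geq$''. Conversely, let $t$ be the supremum. Every $x\in I_\Phi(T)$ lies in $Y^\omega$ for some class $Y$, so by (ii) all $\mu\in V_T(x)$ satisfy $h_\mu(T)\leq t$. Now (i) proves ``$\leq$''.
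\end{proof}

\subsection{Chain recurrent irregular points and metric mean dimension}

The estimate \eqref{key} holds at every small scale and for every choice of the tracing points $f(x)$. It therefore also gives the main theorem of \cite{FO}. The closing argument by which we choose $f(x)$ below is taken from that paper.

\begin{cor}\label{local}
Under the assumptions of Theorem~\ref{main}, let $U$ be an open neighbourhood of $Y$ and put $Z=I_\Phi(T)\cap CR(T)\cap U$. Then $Z$ is nonempty and
$$
\htop(T,Z)\geq\htop(T,Y),\quad
\overline{\mdim}(Z)\geq\overline{\mdim}(Y),\quad
\underline{\mdim}(Z)\geq\underline{\mdim}(Y).
$$
\end{cor}

\begin{proof}
In the proof of Theorem~\ref{main}, take $\eps$ so small that $U$ contains the $\eps$-neighbourhood of $Y$, and take $\delta$ so small that $2\delta$-pseudo-orbits are $\eps/2$-traced. Since $z(x)$ starts at $x\in Y$, we have $f(x)\in U$. We show that $f(x)$ can be chosen in $CR(T)$.

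For $k\geq0$, continue $O_0C_0\cdots O_kC_k$ by a $\delta$-chain from the first point of $O_{k+1}$ to $x$, with its last term omitted. Repeating the result gives a $2\delta$-pseudo-orbit $(z_i')$ of some period $N$. The set
$$
K=\{u\in X:\ d(T^iu,z_i')\leq\eps/2\text{ for all }i\geq0\}
$$
is nonempty and compact, and $T^N(K)\subseteq K$. Pick $u\in K$ and an accumulation point $u_k$ of the sequence $(T^{jN}u)_{j\geq0}$. Then $u_k\in K\cap\omega_T(u)\subseteq K\cap CR(T)$. Any accumulation point of $(u_k)$ lies in the closed set $CR(T)$ and follows $z(x)$ with error at most $\eps/2$. Take it as $f(x)$.

Now $f(Y)\subseteq Z$, so \eqref{key} gives $h(Z,\eps)\geq h(Y,4\eps)$ on letting $m\to\infty$. This holds for all small $\eps$, and $\log(4\eps)/\log\eps\to1$ as $\eps\to0$. The three inequalities follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APT} S. Albeverio, M. Pratsiovytyi, G. Torbin, \textit{Topological and fractal properties of real numbers which are not normal}, Bull. Sci. Math. \textbf{129} (2005), 615--630.

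\bibitem{BS} L. Barreira, J. Schmeling, \textit{Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension}, Israel J. Math. \textbf{116} (2000), 29--70.

\bibitem{Bow} R. Bowen, \textit{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. \textbf{184} (1973), 125--136.

\bibitem{Bur} S. Burgos, \textit{On the structure of the Birkhoff-irregular set for subshifts of finite type}, arXiv:2410.23487.

\bibitem{DOT} Y. Dong, P. Oprocha, X. Tian, \textit{On the irregular points for systems with the shadowing property}, Ergodic Theory Dynam. Systems \textbf{38} (2018), no.~6; arXiv:1510.06956.

\bibitem{FKOT} M. Fory\'s-Krawiec, J. Kupka, P. Oprocha, X. Tian, \textit{On entropy of $\Phi$-irregular and $\Phi$-level sets in maps with the shadowing property}, arXiv:1909.08463.

\bibitem{FO} M. Fory\'s-Krawiec, P. Oprocha, \textit{Metric mean dimension of irregular sets for maps with shadowing}, arXiv:2211.03503.

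\bibitem{HSZ} M. W. Hirsch, H. L. Smith, X.-Q. Zhao, \textit{Chain transitivity, attractivity, and strong repellors for semidynamical systems}, J. Dynam. Differential Equations \textbf{13} (2001), 107--131.

\bibitem{HLT} X. Hou, W. Lin, X. Tian, \textit{Bohr chaoticity, semi-horseshoes and full-entropy abundance}, arXiv:2604.05713.

\bibitem{PP} Ya. B. Pesin, B. S. Pitskel, \textit{Topological pressure and the variational principle for noncompact sets}, Funct. Anal. Appl. \textbf{18} (1984), 307--318.

\bibitem{Sig} K. Sigmund, \textit{Generic properties of invariant measures for Axiom A diffeomorphisms}, Invent. Math. \textbf{11} (1970), 99--109.

\bibitem{Thom} D. J. Thompson, \textit{Irregular sets, the $\beta$-transformation and the almost specification property}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5395--5414.

\bibitem{Wal} P. Walters, \textit{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

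\end{thebibliography}
\end{document}
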